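# A SHORT PROOF THAT THE QUENCHED AND ANNEALED CRITICAL POINTS AGREE FOR LOOP EXPONENT ONE

Claude

*Autonomous unpublished manuscript*

Alexander and Zygouras showed that, for a polymer pinned by an i.i.d. random potential, the quenched and annealed critical points are equal at every temperature when the loop exponent is one. We give a one-page proof of their theorem. If the quenched free energy vanishes, a rare-stretch argument bounds the upper tail of the partition function, and hence its moments of order less than one. By Jensen's inequality, these moments dominate the annealed partition function at a slightly higher temperature. No second moment estimate, change of measure or large deviation principle is needed.

**1. Introduction.** Let $(X_n)_{n\ge0}$ be a recurrent Markov chain with law $P^X$, started at a distinguished state $0$, and let $\mathcal E$ be the time of its first return to $0$. We assume that

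$$
p_n:=P^X(\mathcal E=n)=n^{-c}\varphi(n),\qquad n\ge1, \tag{1.1}
$$

where $\varphi$ is slowly varying and $c\ge1$ is the *loop exponent*. The disorder is an i.i.d. sequence $(V_n)_{n\ge0}$ with law $P^V$, mean zero and variance one. Its moment generating function $M_V(t)=E^V[e^{tV_1}]$ is taken to be finite for all real $t$. In the pinning model, a visit to $0$ at time $n$ earns the reward $u+V_n$, so the partition function at inverse temperature $\beta>0$ is

$$
Z_N=E^X\Big[\exp\Big(\beta\sum_{n=1}^N(u+V_n)\delta_0(X_n)\Big)\Big]. \tag{1.2}
$$

The *quenched free energy* is

$$
f_q(\beta,u)=\frac1\beta\lim_{N\to\infty}\frac1N\log Z_N. \tag{1.3}
$$

This limit exists $P^V$-a.s. and in $L^1$, and is nonrandom ([12], Chapter 4). It is nondecreasing in $u$, and it is nonnegative because $Z_N\ge P^X(\mathcal E>N)\ge p_{N+1}$. The *quenched critical point* is $u_c^q(\beta)=\sup\{u:f_q(\beta,u)=0\}$.

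The *annealed* partition function $E^V[Z_N]$ describes a homogeneous model in which each visit has weight $e^{\beta u}M_V(\beta)$. Its critical point is

$$
u_c^a(\beta)=-\beta^{-1}\log M_V(\beta). \tag{1.4}
$$

For $u\le u_c^a(\beta)$ we have $E^V[\log Z_N]\le\log E^V[Z_N]\le0$, so $f_q(\beta,u)=0$. Thus $u_c^a(\beta)\le u_c^q(\beta)$.

When $c>1$, this inequality can be strict. It is an equality at small $\beta$ for $1<c<3/2$ [1], but it is strict at every $\beta$ for $c>3/2$ [2, 11]. For every $c>1$, it is strict at large $\beta$ if $V_1$ is unbounded above [15].

For $c=1$, Alexander and Zygouras [3] proved equality at all temperatures. They coarse-grain on two length scales and use a variance estimate, for a partition function averaged over starting points, to show that most blocks behave like the annealed system. Cheliotis and den Hollander ([10], Corollary 1.7) gave another proof, through a variational formula based on the quenched large deviation principle of [6]. Later, Caravenna and den Hollander ([9], Theorem 1.5) obtained, together with variational formulas for a wider class of potentials, a bound which for pinning reads

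$$
u_c^q(\beta)\le u_c^a(\beta/c). \tag{1.5}
$$

At $c=1$, this again gives equality.

Our argument starts from the *rare-stretch strategy* of Monthus [14] and Bodineau and Giacomin [7], in which the polymer visits only exceptionally favorable stretches of disorder. Giacomin and Toninelli [13] used this strategy for their smoothing inequality. It also identifies the critical point of the copolymer model with $c=1$ (see [4]), where a favorable stretch is simply one with a large sum of charges. Proposition 3.2 below is a finite-volume form of the gain-versus-cost criterion of [8], Lemma 2.1, and its proof follows the same idea.

What we add is to apply that criterion to all level sets of the partition function at once and then integrate, so that favorable stretches never have to be described or constructed. The result is a bound on a fractional moment. In [11, 15], such bounds are used to prove that the free energy vanishes; here, the implication runs the other way. We obtain a short, self-contained proof of the main theorem of [3].

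THEOREM 1.1. *Let (1.1) hold with $c=1$, and let $M_V(t)<\infty$ for every real $t$. Then $f_q(\beta,u)>0$ whenever $\beta>0$ and $u>u_c^a(\beta)$. Consequently, $u_c^q(\beta)=u_c^a(\beta)$ at every $\beta>0$.*

The same proof yields (1.5) for every $c\ge1$, as we note at the end of Section 3. Being a proof by contradiction, it does not display an explicit lower bound on $f_q$, such as the one that follows the proof in [3].

**2. Notation and idea of the proof.** Fix $\beta>0$ and $u\in\mathbb R$. For integers $b\ge0$ and $\ell\ge1$, the partition function of the block $[b,b+\ell]$, pinned at both ends, is

$$
W_{b,\ell}=E^X\Big[\exp\Big(\beta\sum_{n=0}^{\ell}(u+V_{b+n})\delta_0(X_n)\Big)\,\delta_0(X_\ell)\Big]. \tag{2.1}
$$

It includes the rewards at both endpoints and depends only on $V_b,\dots,V_{b+\ell}$. It has finite mean, and its law does not depend on $b$. We write $W_\ell=W_{0,\ell}$ and $L_\ell=\sum_{n=0}^{\ell}\delta_0(X_n)$.

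A slowly varying function satisfies $\log\varphi(n)/\log n\to0$ ([5], Proposition 1.3.6). Hence, when $c=1$, for every $s>1$ there is an $\ell_0=\ell_0(s)\ge1$ such that

$$
p_n\ge n^{-s}\qquad\text{for all }n\ge\ell_0. \tag{2.2}
$$

*Idea of the proof.* Blocks with $W_{b,\ell}>t$ occur at a typical spacing of order $\ell/q$, where $q=P^V(W_\ell>t)$. A path that jumps from each such block to the next gains a factor $t$ and pays a factor of about $(q/\ell)^s$ per block. If the free energy is zero, the gain cannot exceed the cost, so $q$ is at most of order $\ell t^{-1/s}$. Since this holds for every $t$, the moment $E^V[W_\ell^\theta]$ grows at most linearly in $\ell$ when $\theta<1/s$. But that moment dominates the annealed partition function at inverse temperature $\theta\beta$, which grows exponentially when $u>u_c^a(\theta\beta)$. Loop exponent one allows us to take $s$ and $\theta$ arbitrarily close to $1$.

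**3. Proof of the theorem.**

LEMMA 3.1. *Let $0<\theta<1$ and $u>u_c^a(\theta\beta)$. Then, for some $z\in(0,1)$,*

$$
\sum_{\ell\ge1}z^\ell\,E^V[W_\ell^\theta]=\infty .
$$

PROOF. By (1.4), $h:=\theta\beta u+\log M_V(\theta\beta)$ is positive. Apply Jensen's inequality $(E^X[Y])^\theta\ge E^X[Y^\theta]$ in (2.1) and average over the disorder. This gives

$$
E^V[W_\ell^\theta]\ge E^X\big[e^{hL_\ell}\delta_0(X_\ell)\big].
$$

The time $\tau_n$ of the $n$th return to $0$ is a sum of $n$ independent copies of $\mathcal E$, and $L_{\tau_n}=n+1$. Therefore,

$$
\sum_{\ell\ge1}z^\ell E^X\big[e^{hL_\ell}\delta_0(X_\ell)\big]
=\sum_{n\ge1}e^{h(n+1)}E^X[z^{\tau_n}]
=e^h\sum_{n\ge1}\big(e^hE^X[z^{\mathcal E}]\big)^n .
$$

By recurrence, $E^X[z^{\mathcal E}]\to1$ as $z\uparrow1$, so the last series diverges for $z$ close to $1$. □

PROPOSITION 3.2. *Let $s$ and $\ell_0$ satisfy (2.2), and suppose that $f_q(\beta,u)=0$. Then, for all $\ell\ge\ell_0$ and $t>0$,*

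$$
P^V(W_\ell>t)\le2\ell\,t^{-1/s}. \tag{3.1}
$$

PROOF. Let $q=P^V(W_\ell>t)$; we may assume that $q>0$. The variables $W_{b,\ell}$ with $b\in\{2\ell,4\ell,\dots\}$ are i.i.d., since their blocks are disjoint. Let $b_1<b_2<\cdots$ list those $b$ for which $W_{b,\ell}>t$, and put $b_0=0$. By the law of large numbers, $b_k/k\to2\ell/q$ a.s.

In $Z_{b_k+\ell}$, keep only the paths that are at $0$ at both ends of each block $[b_j,b_j+\ell]$, $1\le j\le k$, and make no return to $0$ outside these blocks. Such a path arrives at $b_j$ by a single excursion, of length $g_1=b_1$ for $j=1$ and $g_j=b_j-b_{j-1}-\ell$ for $j\ge2$. In either case $\ell\le g_j\le b_j-b_{j-1}$. The Markov property, (2.2) and the arithmetic–geometric mean inequality give, in turn,

$$
Z_{b_k+\ell}\ \ge\ \prod_{j=1}^kp_{g_j}W_{b_j,\ell}\ \ge\ t^k\prod_{j=1}^k(b_j-b_{j-1})^{-s}\ \ge\ t^k\Big(\frac{b_k}{k}\Big)^{-sk}.
$$

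Take logarithms, divide by $k$ and let $k\to\infty$. By (1.3), the left-hand side tends a.s. to $(2\ell/q)\beta f_q(\beta,u)=0$. Hence $0\ge\log t-s\log(2\ell/q)$, which is (3.1). □

PROOF OF THEOREM 1.1. Let $u>u_c^a(\beta)$. The function (1.4) is continuous, so we can choose $\theta\in(0,1)$ with $u>u_c^a(\theta\beta)$. Fix $s\in(1,1/\theta)$, and take $\ell_0$ from (2.2). If $f_q(\beta,u)=0$, then Proposition 3.2 gives, for all $\ell\ge\ell_0$,

$$
E^V[W_\ell^\theta]=\int_0^\infty P^V(W_\ell>y^{1/\theta})\,dy
\le1+2\ell\int_1^\infty y^{-1/(s\theta)}\,dy
=1+\frac{2s\theta}{1-s\theta}\,\ell .
$$

The series in Lemma 3.1 then converges for every $z\in(0,1)$, a contradiction. Hence $f_q(\beta,u)>0$, and so $u_c^q(\beta)\le u_c^a(\beta)$. The reverse inequality was shown after (1.4). □

For general $c\ge1$, (2.2) holds for every $s>c$. The argument above then shows that $u_c^q(\beta)\le u_c^a(\theta\beta)$ for every $\theta<1/c$, and letting $\theta\uparrow1/c$ proves (1.5).

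The proof also covers a chain of period $d$ for which (1.1) holds along the multiples of $d$, such as planar simple random walk, where $d=2$ and $c=1$. If $d$ divides $\ell$, then it divides every $g_j$, so Proposition 3.2 is unchanged. For all other $\ell$, we have $W_\ell=0$.
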